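# Multilevel Monte Carlo for Lévy-driven SDEs: Central limit theorems for all Lipschitz functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multilevel Monte Carlo with jump-adapted Euler schemes for SDEs driven by square integrable Lévy processes. Dereich and Li proved central limit theorems for scalar equations with a $C^1$ coefficient and for two special classes of functionals. We decide when the central limit theorem holds for all Lipschitz coefficients and all functionals that are Lipschitz in supremum norm. For their scheme, applied to scalar or elliptic equations with a nondegenerate Gaussian part, this is the case if and only if the Lévy measure is absolutely continuous. If the coefficient is re-evaluated just before each large jump, it is the case for every Lévy measure, and the asymptotic variance does not increase. No assumption on the bias is needed. For degenerate systems with smooth coefficients we give a sufficient Lie bracket condition, which for diffusions is necessary at points of constant rank.

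## 1. Introduction

Multilevel Monte Carlo, introduced for SDEs by Giles [16], computes an expectation $\mathbb E[F(X)]$ from a hierarchy of coupled approximations. Its error bounds only require a Lipschitz coefficient and a functional that is Lipschitz in supremum norm; see [10] for the Lévy-driven case. The known central limit theorems require considerably more. Ben Alaya and Kebaier [2] treat diffusions with $C^1$ coefficients and almost surely differentiable functions of the terminal value. Giorgi, Lemaire and Pagès [17] include path functionals of diffusions and identify the variance for continuously differentiable ones. The abstract criteria of Hoel and Krumscheid [18] concern the estimator divided by its own standard deviation.

For Lévy-driven equations, the reference result is due to Dereich and Li [11]. For a scalar equation with a $C^1$ coefficient, they prove stable convergence of the error process of a jump-adapted Euler scheme. They deduce central limit theorems for $f(Ax)$, with $A$ linear of finite rank, and for $f(\sup_t x_t)$. They assume that $f$ is almost surely differentiable at the relevant point and that the rescaled bias converges. The error of the ordinary Euler scheme is studied in [21], for pure jump drivers in [19, 3], and for nondegenerate scalar diffusions with locally Lipschitz coefficients in [24].

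In this article, we determine when the central limit theorem holds under the Lipschitz assumptions alone. To first order, the Euler error is a perturbation of the driving noise. Its Brownian part is a limit of Cameron–Martin shifts, along which every Lipschitz functional is almost surely differentiable. The scheme of [11] also perturbs the jump sizes, and this is harmless exactly when the Lévy measure is absolutely continuous.

Differentiation of Lipschitz functionals along Cameron–Martin directions is classical [6, 13], and so is the variation of jump sizes [5]. Our converse uses the link between singular measures and the failure of Rademacher's theorem, developed in [1, 8, 12].

Throughout, $Y$ is the $\mathbb R^m$-valued Lévy process
$$Y_t=bt+\sigma W_t+\int_{(0,t]\times\mathbb R^m}y\,\overline\Pi(ds,dy),\qquad \int|y|^2\nu(dy)<\infty .$$
Here $W$ is an $m$-dimensional Brownian motion, and $\overline\Pi$ is the compensated version of an independent Poisson point process $\Pi$ with intensity $ds\otimes\nu$. The pair $(W,\Pi)$ generates $\mathcal F$ and $(\mathcal F_t)_{t\ge0}$. For a Lipschitz map $a:\mathbb R^d\to\mathbb R^{d\times m}$, we consider
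$$X_t=x_0+\int_0^ta(X_{s-})\,dY_s,\qquad t\in[0,T].\tag{1.1}$$
We write $\mathbb D$ for the space of càdlàg paths on $[0,T]$ and $\|\cdot\|$ for the supremum norm. A *Lipschitz functional* is a measurable map $F:\mathbb D\to\mathbb R$ that is Lipschitz for this norm.

### 1.1. Jump-adapted Euler schemes

We choose step sizes and jump thresholds such that:

- **(ML1)** $\varepsilon_n=M^{-n}T$ for an integer $M\ge2$;
- **(ML2)** $h_n\downarrow0$, and $\lambda_n:=\nu(|y|\ge h_n)$ satisfies $\varepsilon_n\lambda_n\to\theta\in[0,\infty)$.

The further condition $h_n=o(\sqrt{\varepsilon_n})$ of [11] is not needed. Put $\beta_n=\int_{|y|\ge h_n}y\,\nu(dy)$. By the Cauchy–Schwarz inequality, for every $r>0$,
$$|\beta_n|^2\le C_r+2\lambda_n\int_{|y|<r}|y|^2\nu(dy).\tag{1.2}$$
In particular, $\varepsilon_n|\beta_n|^2\to0$.

The update times are the points of $\varepsilon_n\mathbb N_0$ and the times with $|\Delta Y_t|\ge h_n$. Let $\iota_n(t)$ be the last update time strictly before $t$. The scheme of [11], which we call *frozen*, is given by $X^n_0=x_0$ and
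$$X^n_t=X^n_{\iota_n(t)}+a(X^n_{\iota_n(t)})(Y_t-Y_{\iota_n(t)}).\tag{1.3}$$
The *refreshed* scheme follows (1.3), except that at times with $|\Delta Y_t|\ge h_n$ its jump is
$$\Delta X^n_t=a(X^n_{t-})(\Delta Y_t-c_n)+a(X^n_{\iota_n(t)})\,c_n.\tag{1.4}$$
The centring constants $c_n\in\mathbb R^m$ are required to satisfy:

- **(ML3)** $\sup_n|\beta_n-\lambda_nc_n|<\infty$ and $\lambda_n|c_n|^2\to0$.

Such constants always exist. If $(\beta_n)$ is bounded, one can take $c_n=0$, which is Platen's update rule [23]. Otherwise $\lambda_n\to\infty$, and $c_n=\beta_n/\lambda_n$ works by (1.2). Refreshing costs one more evaluation of $a$ per large jump. We set $\chi=1$ for the frozen scheme and $\chi=0$ for the refreshed scheme.

### 1.2. Multilevel Monte Carlo

Fix $\alpha\ge\frac12$. For $\delta\in(0,1)$, we use the parameters of [11],
$$L=L(\delta)=\Big\lceil\frac{\log\delta^{-1}}{\alpha\log M}\Big\rceil,\qquad n_k=\lceil\delta^{-2}L\,\varepsilon_{k-1}\rceil .$$
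The estimator $\widehat S_\delta(F)$ is the sum of $L$ independent sample means. The first averages $n_1$ copies of $F(X^1)$. For $k\geq 2$, the $k$th averages $n_k$ copies of $F(X^k)-F(X^{k-1})$.

### 1.3. Main results

Let $N$ be the Lebesgue null set on which $a$ is not differentiable. We write $\nabla a(x)[v]$ for the derivative in direction $v$ and set it to zero on $N$. Put $V_i=a\sigma e_i$. If $a$ is smooth, $\mathfrak g(x)$ denotes the span at $x$ of $V_1,\dots,V_m$ and their iterated Lie brackets. We distinguish three settings.

- **(S)** $d=m=1$, $\sigma\ne0$ and $a(x_0)\neq0$.
- **(E)** $a(x)\sigma$ has rank $d$ for every $x$.
- **(H)** $a$ is smooth, and $\nabla V_j(x)[V_i(x)]\in\mathfrak g(x)$ for all $x,i,j$.

Setting (S) is that of [11] without the $C^1$ assumption; if $a(x_0)=0$, the schemes are exact. Setting (H) includes Hörmander's condition $\mathfrak g\equiv\mathbb R^d$.

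**Convergence of the error process.** Let $\mathcal U$ be uniform on $[0,1]$, and let $\mathcal E,\mathcal E'$ be exponential with rates $\theta$ and $(M-1)\theta$ (infinite if $\theta=0$), all independent. Put
$$\mathcal A^0=\min(\mathcal U,\mathcal E),\qquad\mathcal A^1=\min\big(\mathcal U-\lfloor M\mathcal U\rfloor/M,\ \mathcal E,\ \mathcal E'\big).$$
Then $\gamma:=\mathbb E\mathcal A^0=\int_0^1(1-u)e^{-\theta u}du$ and $\mathbb E\mathcal A^1=\gamma/M$. Set $\Upsilon^2=\gamma(1-1/M)$.

On an extension of the probability space, take independent $m$-dimensional Brownian motions $B^1,\dots,B^m$. Attach to each jump time $s$ an independent mark $\eta_s$, distributed as $(\mathcal A^0-\mathcal A^1)^{1/2}$ times an independent standard normal vector in $\mathbb R^m$. With $H_s[w]=\nabla a(X_{s-})[a(X_{s-})\sigma w]$, let $U$ solve
$$U_t=\int_0^t\nabla a(X_{s-})[U_{s-}]\,dY_s+\Upsilon\sum_{i=1}^m\int_0^tH_s[e_i]\,\sigma\,dB^i_s+\chi\sum_{s\le t}H_s[\eta_s]\Delta Y_s .$$
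The last sum is an $L^2$-limit. For $d=m=\chi=1$, this is the limit process of [11].

We say that $U^n\to U$ *stably in supremum norm* if $\mathbb E\Phi(\cdot,U^n)\to\mathbb E\Phi(\cdot,U)$ for every bounded measurable $\Phi$ on $\Omega\times\mathbb D$ that is Lipschitz in the path, uniformly on $\Omega$. This implies $(Y,U^n)\Rightarrow(Y,U)$ in the Skorokhod topology.

**Theorem 1.1.** *Suppose that one of the following holds:*

1. *$a$ is continuously differentiable;*
2. *(E) holds;*
3. *(S) holds, and either the scheme is refreshed or $\nu$ has no atoms.*

*Then $U^n:=\varepsilon_n^{-1/2}(X^{n+1}-X^n)\to U$ stably in supremum norm, and $(\|U^n\|^2)$ is uniformly integrable.*

**Central limit theorem for Lipschitz functionals.**

**Theorem 1.2.** *Suppose that*

- *(a) the scheme is refreshed and one of (S), (E), (H) holds, or*
- *(b) the scheme is frozen, (S) or (E) holds, and $\nu$ is absolutely continuous.*

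*Let $F$ be any Lipschitz functional. There are a random closed subspace $\mathcal T\subset\mathbb D$ containing $U$ and a random linear functional $F'$ on $\mathcal T$ of norm at most $\operatorname{Lip}(F)$, both determined by $(W,\Pi)$, such that*
$$\varepsilon_n^{-1/2}\big(F(X^{n+1})-F(X^n)\big)\to F'U\quad\text{stably}.$$
*Moreover, $\mathbb EF(X^n)-\mathbb EF(X)=o(\sqrt{\varepsilon_n})$, and as $\delta\downarrow0$,*
$$\delta^{-1}\big(\widehat S_\delta(F)-\mathbb E\widehat S_\delta(F)\big)\Rightarrow\mathcal N(0,\rho^2),\qquad\rho^2=\mathbb E(F'U)^2=\Upsilon^2(\kappa_1^2+\chi\kappa_2^2).$$
*The constants $\kappa_1,\kappa_2$ do not depend on $M$, $\theta$ or the scheme. For $\alpha=\frac12$, one may replace $\mathbb E\widehat S_\delta(F)$ by $\mathbb EF(X)$.*

In particular, the dependence of the variance on $M$ and $\theta$ found in [11, Theorem 1.11] holds for every Lipschitz functional.

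**Necessity of the assumptions.** We say that the central limit theorem *fails* for $F$ if there are no constants $s_\delta$ for which $\delta^{-1}(\widehat S_\delta(F)-s_\delta)$ converges in law.

**Theorem 1.3.** *Consider the frozen scheme.*

*(a) Let $d=m$, let $\sigma$ be invertible, and suppose that $\nu$ is not absolutely continuous. Then the central limit theorem fails for some smooth Lipschitz coefficient satisfying (E) and some Lipschitz functional.*

*(b) Let $d=m=1$ and $\sigma\ne0$, and suppose that $\nu$ has an atom. Then there are $x_0$ and a Lipschitz coefficient satisfying (S) for which $(Y,U^n)$ does not converge in law.*

*(c) Let $\nu=0$, let $a$ be smooth, and let $\dim\mathfrak g$ be constant near $x_0$. If $\nabla V_j(x_0)[V_i(x_0)]\notin\mathfrak g(x_0)$ for some $i,j$, then the central limit theorem fails for some Lipschitz functional.*

**Remark 1.4.** Theorems 1.1 and 1.2 persist for any approximations $\widehat X^n$ with $\mathbb E\|\widehat X^n-X^n\|^2=o(\varepsilon_n)$. Implementable examples are given in [11, Lemmas 1.2 and 1.4]. For singular $\nu$, Lemma 3.1 below still applies to the frozen scheme if $F$ is almost surely Gâteaux differentiable at $X$. For degenerate systems with jumps or with nonsmooth coefficients, we do not have a necessary and sufficient condition.

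Section 2 proves Theorem 1.1. Section 3 differentiates Lipschitz functionals in the direction of the error. Section 4 proves Theorems 1.2 and 1.3. The Appendix contains two lemmas on the set $N$ and the results (Q1)–(Q5) that we quote from the literature.

## 2. The error process (Theorem 1.1)

The assumptions of Theorem 1.1 are in force in this section. Let $\mathcal S^2$ be the space of adapted càdlàg processes with $\|V\|_{\mathcal S}^2:=\mathbb E\|V\|^2<\infty$. The norm $\|\cdot\|_2$ and convergence in measure refer to $\mathbb P\otimes ds$ on $\Omega\times[0,T]$. For predictable $G$, Doob's inequality gives
$$\mathbb E\sup_{s\le t}\Big|\int_0^sG\,dY\Big|^2\le C\int_0^t\mathbb E|G_s|^2ds.\tag{2.1}$$

Put $Y^n=Y$ for the frozen scheme. For the refreshed scheme, put
$$Y^n_t=Y_t-\sum_{s\le t}(\Delta Y_s-c_n)\mathbf 1_{\{|\Delta Y_s|\ge h_n\}}.$$
By (ML3), this process is the sum of $\sigma W$, a drift that is bounded in $n$, and a jump martingale whose variance tends to zero. In both cases, (2.1) holds for $Y^n$ uniformly in $n$, and
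$$X^n=x_0+\int a(X^n_-)\,dY+\sqrt{\varepsilon_n}\int\Theta^n\,dY^n,\qquad\Theta^n_s=\frac{a(X^n_{\iota_n(s)})-a(X^n_{s-})}{\sqrt{\varepsilon_n}}.\tag{2.2}$$

For $R\in\mathcal S^2$, let $\mathcal LR$ be the solution of $\psi=R+\int\nabla a(X_-)[\psi_-]\,dY$. By (2.1) and Gronwall's inequality, $\mathcal L$ is a bounded linear operator on $\mathcal S^2$. For a stopping time $\tau$, let $\Psi^\tau$ be the matrix-valued process with columns $\mathcal L(e_j\mathbf 1_{[\tau,T]})$. By uniqueness,
$$\mathcal L(v\mathbf 1_{[\tau,T]})=\Psi^\tau v\qquad\text{for }v\in L^2(\mathcal F_\tau).\tag{2.3}$$

We split $\mathbb R^m\setminus\{0\}$ into dyadic annuli. We enumerate the jump times as $\tau_1,\tau_2,\dots$, so that each $\tau_k$ is the $j$th jump in some fixed annulus of positive mass, for some fixed $j$. Any finitely many $\tau_k$ have a joint density. Their jump sizes are bounded and independent of all remaining data.

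We treat two consecutive levels jointly. For $p\in\{0,1\}$, put
$$\xi^{n,p}=\varepsilon_n^{-1/2}(X^{n+p}-X),\qquad w^{n,p}_s=\varepsilon_n^{-1/2}(W_{\iota_{n+p}(s)}-W_s),\qquad w^n=w^{n,0}.$$
On the extension, let $B^{p,i}$ be jointly Gaussian Brownian motions in $\mathbb R^m$ with
$$\mathbb E\big[B^{p,i}_t(B^{p',i'}_t)^\top\big]=\delta_{ii'}\,\gamma M^{-\max(p,p')}\,t\,I .$$
Attach to each $\tau_k$ an independent copy of $(\mathcal A^0,\mathcal A^1)$ and conditionally centred Gaussian marks $\eta^p_{\tau_k}$ with covariances $\mathcal A^{\max(p,p')}I$. Set
$$R^p_t=\sum_i\int_0^tH_s[e_i]\sigma\,dB^{p,i}_s+\chi\sum_{s\le t}H_s[\eta^p_s]\Delta Y_s,\qquad\xi^p=\mathcal LR^p.\tag{2.4}$$
Here $\mathcal L$ acts in the filtration that contains all the new variables at time zero. This does not affect (2.1).

**Proposition 2.1.** *The pair $(\xi^{n,0},\xi^{n,1})$ converges to $(\xi^0,\xi^1)$ stably in supremum norm, and $(\|\xi^{n,p}\|^2)_n$ is uniformly integrable. Almost surely, $\xi^p$ lies in the closed linear span of the columns of the $\Psi^\tau$ with $\tau\in\bigcup_l\varepsilon_l\mathbb N\cup\{\tau_1,\tau_2,\dots\}$.*

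Theorem 1.1 follows by taking $\Upsilon B^i=B^{1,i}-B^{0,i}$, $\eta=\eta^1-\eta^0$ and $U=\xi^1-\xi^0$. The proposition is proved in Section 2.3.

### 2.1. Linearisation

**Lemma 2.2.** *Let $r_n\downarrow0$, and let $\widetilde X^n=x_0+\int a(\widetilde X^n_-)\,dY+r_nR^n$ with $R^n\in\mathcal S^2$. Suppose that $(\|\mathcal LR^n\|^2)$ is uniformly integrable and that*
$$(\mathcal LR^n)_s\mathbf 1_N(X_s)\to0\quad\text{in measure}.\tag{2.5}$$
*Then $r_n^{-1}(\widetilde X^n-X)-\mathcal LR^n\to0$ in $\mathcal S^2$.*

*Proof.* Write $\psi^n=\mathcal LR^n$, and let $E^n$ be the difference in question. Then
$$E^n=\int\frac{a(\widetilde X^n_-)-a(X_-+r_n\psi^n_-)}{r_n}\,dY+\int\Big(\frac{a(X_-+r_n\psi^n_-)-a(X_-)}{r_n}-\nabla a(X_-)[\psi^n_-]\Big)dY.$$
The first integrand is bounded by $C|E^n_-|$. The second is bounded by $C|\psi^n_-|$ and tends to zero in measure, by differentiability off $N$ and by (2.5) on $N$. Hence it tends to zero in $\|\cdot\|_2$. Now apply (2.1) and Gronwall's inequality. ∎

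We call a process *elementary* if it is bounded and, for some $l$, equals an $\mathcal F_{j\varepsilon_l}$-measurable variable on each interval $(j\varepsilon_l,(j+1)\varepsilon_l]$.

**Lemma 2.3.** *The sequence $(|\Theta^n|^2)$ is uniformly integrable, and $\Theta^n-H[w^n]\to0$ in measure. Moreover, $\limsup_n\|\Theta^n-\widetilde H[w^n]\|_2\to0$ as $\|\widetilde H-H\|_2\to0$ along elementary processes $\widetilde H$.*

*Proof.* Gronwall's inequality gives $\sup_n\|X^n\|_{\mathcal S}<\infty$. Given the jumps of size at least $h_n$, the time $\iota_n(s)$ is deterministic, and $Y_{s-}-Y_{\iota_n(s)}$ is independent of $X^n_{\iota_n(s)}$. Thus
$$X^n_{\iota_n(s)}-X^n_{s-}=\sqrt{\varepsilon_n}\,a(X^n_{\iota_n(s)})(\sigma w^n_s+r^n_s),\tag{2.6}$$
where $w^n_s$ is conditionally centred Gaussian with covariance at most $I$. The conditional second moment of $r^n_s$ is at most
$$2\int_{|y|<h_n}|y|^2\nu(dy)+2\varepsilon_n|b-\beta_n|^2\to0 .$$
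Hence $\|\Theta^n\|_2$ is bounded, and (2.2) yields $\|X^n-X\|_{\mathcal S}\le C\sqrt{\varepsilon_n}$. In particular, $(\|X^n\|^2)$ is uniformly integrable. By (2.6) and conditional independence, so is $(|\Theta^n|^2)$.

Fix $s$. Both $X^n_{\iota_n(s)}$ and $X^n_{s-}$ lie within $O_{\mathbb P}(\sqrt{\varepsilon_n})$ of $X_s$, and their difference is $\sqrt{\varepsilon_n}(a(X_s)\sigma w^n_s+o_{\mathbb P}(1))$. So $\Theta^n_s-H_s[w^n_s]\to0$ in probability on the event that $X_s\notin N$ or $a(X_s)=0$. By Lemma A.2, this event has probability one for almost every $s$.

Finally, for elementary $\widetilde H$ and large $n$, the variables $\widetilde H_s$ and $w^n_s$ are independent. Splitting at $|w^n|=K$, we get
$$\limsup_n\|\Theta^n-\widetilde H[w^n]\|_2\le\sup_n\|\Theta^n\mathbf 1_{\{|w^n|>K\}}\|_2+K\|H-\widetilde H\|_2+\|\widetilde H\|_2\sup_{n,s}\mathbb E\big[|w^n_s|^2;|w^n_s|>K\big]^{1/2}.$$
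Let $\widetilde H\to H$ and then $K\to\infty$. ∎

### 2.2. Stable convergence of the noise

Let $Z^{n,p,i}=\int(e_i\cdot w^{n,p})\,dW$, a process in $\mathbb R^m$.

**Lemma 2.4.** *One has $\|\int_0^\cdot w^n_s\,ds\|_{\mathcal S}\to0$. Any finite collection of the variables $Z^{n,p,i}_t$, with $t\in\bigcup_l\varepsilon_l\mathbb N$, and $w^{n,p}_{\tau_k}$ converges stably to the corresponding collection of the $B^{p,i}_t$ and $\eta^p_{\tau_k}$.*

*Proof.* *1st step.* The restrictions of $(w^{n,0},w^{n,1})$ to the cells $(j\varepsilon_n,(j+1)\varepsilon_n]$ are independent and identically distributed. The cell integrals of $w^n$ are centred, and those of $|w^{n,p}|$ and $|w^{n,p}|^2$ have second moments $O(\varepsilon_n^2)$. Doob's inequality gives the first claim. At a uniform time $s$ in a cell, the mean of $(s-\iota_{n+p}(s))/\varepsilon_n$ tends to $\gamma M^{-p}$ by (ML2). Therefore
$$\int_0^tw^{n,p}_s(w^{n,p'}_s)^\top ds\to\gamma M^{-\max(p,p')}\,t\,I\quad\text{in }L^2.\tag{2.7}$$

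*2nd step.* Let $\mathcal A^{n,p}_k=(\tau_k-\iota_{n+p}(\tau_k))/\varepsilon_n$ for $k\le k_0$. We claim that these ages converge, stably with respect to $\Pi$, to independent copies of $(\mathcal A^0,\mathcal A^1)$.

It suffices to test against functions of the jumps of size at least $r$, for small $r>0$. With probability tending to one, the windows $(\tau_k-\varepsilon_n,\tau_k)$ are disjoint and contain no such jump. The jumps with sizes in $[h_n,r)$ and in $[h_{n+1},h_n)$ form independent Poisson processes. Their rates, multiplied by $\varepsilon_n$, tend to $\theta$ and $(M-1)\theta$. Since the $\tau_k$ have a joint density, the Riemann–Lebesgue lemma shows that the fractional parts of $\tau_k/\varepsilon_n$ converge stably to independent uniform variables. This proves the claim.

*3rd step.* Take a linear combination of the given variables and add $\int g\cdot dW$, where $g$ is a deterministic step function. The result has the form $\int\phi^n\cdot dW$, with $\phi^n$ predictable for the filtration enlarged by $\sigma(\Pi)$. The contribution of $w^{n,p}_{\tau_k}$ to $\phi^n$ is a constant multiple of $\varepsilon_n^{-1/2}\mathbf 1_{(\iota_{n+p}(\tau_k),\tau_k]}$.

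By the first step, $\int|\phi^n|^2ds-v_n\to0$ in probability. Here $v_n$ is $\int|g|^2ds$ plus the conditional variance of the same combination of the limit variables, evaluated at the ages $\mathcal A^{n,p}_k$. The cross terms involving the windows vanish, because $\sqrt{\varepsilon_n}\sup_s|w^{n,p}_s|\to0$ on bounded intervals.

The variables $v_n$ are $\Pi$-measurable and bounded by a constant $v$. Stop the exponential martingale $\exp(\mathrm i\int\phi^n\cdot dW+\frac12\int|\phi^n|^2ds)$ when the bracket reaches $v+1$. It is then bounded, and we obtain
$$\mathbb E\big[e^{\mathrm i\int\phi^n\cdot dW}\mid\Pi\big]-e^{-v_n/2}\to0\quad\text{in }L^1.$$
The products of $e^{\mathrm i\int g\cdot dW}$ with bounded functions of $\Pi$ are total in $L^1(\mathcal F)$. Together with the second step, this proves the lemma. ∎

### 2.3. Proof of Proposition 2.1

Put $R^{n,p}=M^{-p/2}\int\Theta^{n+p}\,dY^{n+p}$. By (2.2), $X^{n+p}$ solves the equation of Lemma 2.2 with $r_n=\sqrt{\varepsilon_n}$ and forcing $R^{n,p}$.

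*1st step.* For an elementary $\widetilde H$, an integer $k_0$ and a grid $s_j=j\varepsilon_l$ refining that of $\widetilde H$, define
$$\widetilde R^{n,p}=\sum_{j,i}\widetilde H_{s_j}[e_i]\sigma\big(Z^{n,p,i}_{s_j}-Z^{n,p,i}_{s_{j-1}}\big)\mathbf 1_{[s_j,T]}+\chi\sum_{k\le k_0}\widetilde H_{\tau_k}[w^{n,p}_{\tau_k}]\Delta Y_{\tau_k}\mathbf 1_{[\tau_k,T]}.$$
Define $\widetilde R^p$ in the same way from $B^{p,i}$ and $\eta^p$. We claim that, for every $\epsilon>0$, the parameters can be chosen so that
$$\limsup_n\|R^{n,p}-\widetilde R^{n,p}\|_{\mathcal S}\le\epsilon,\qquad\|R^p-\widetilde R^p\|_{\mathcal S}\le\epsilon.\tag{2.8}$$

By Lemma 2.3 and (2.1), we may replace $R^{n,p}$ by $\int\widetilde H[w^{n,p}]\,dY^{n+p}$. The drift part tends to zero by Lemma 2.4. For the refreshed scheme, the jump martingale part also tends to zero.

For the frozen scheme, let $\tau_k'$ be the jump preceding $\tau_k$ in its annulus (or zero). Let $D$ be the union over $k\le k_0$ of the products of $(\tau_k',\tau_k]$ with that annulus. The integral against $\Pi$ over the predictable set $D$ is the second sum in $\widetilde R^{n,p}$. Its compensator tends to zero by Lemma 2.4. The compensated integral over the complement has squared norm at most
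$$C\int_0^T\!\!\int\mathbb P\big((s,y)\notin D\big)^{1/2}|y|^2\,\nu(dy)\,ds,$$
which tends to zero as $k_0\to\infty$.

Finally, by the Burkholder–Davis–Gundy inequality, the Brownian integral differs from its step version by $O(\varepsilon_l^{1/4})$ in $L^4$, uniformly in time and in $n$. The second bound in (2.8) follows in the same way, using that the marks are independent and centred.

*2nd step.* By (2.3), $\mathcal L\widetilde R^{n,p}=\sum_\tau\Psi^\tau v^{n,p}_\tau$ is a finite sum, with $v^{n,p}_\tau$ being $\mathcal F_\tau$-measurable and bounded in $L^4$. Moreover,
$$\|\Psi^\tau v\mathbf 1_{\{|v|>K\}}\|_{\mathcal S}\le C\,\mathbb E[|v|^2;|v|>K]^{1/2},\qquad\|\Psi^\tau v\mathbf 1_{\{|v|\le K\}}\|\le K\|\Psi^\tau\|.$$
So $(\|\mathcal L\widetilde R^{n,p}\|^2)_n$ is uniformly integrable. By (2.8), so is $(\|\mathcal LR^{n,p}\|^2)_n$.

We check (2.5) using the time $\zeta$ of Lemma A.2. Only the refreshed scheme can have $\zeta<\infty$. For $s\ge\zeta$, one has $(\mathcal LR^{n,p})_s=R^{n,p}_s-R^{n,p}_{\zeta-}$. The jump at $\zeta$ tends to zero because the jump martingale part does. The rest tends to zero because $H=0$ after $\zeta$, so that $\|\Theta^n\mathbf 1_{(\zeta,T]}\|_2\to0$ by Lemma 2.3. Lemma 2.2 now gives $\xi^{n,p}-\mathcal LR^{n,p}\to0$ in $\mathcal S^2$.

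*3rd step.* For a test function $\Phi$, the variable $\Phi(\omega,\mathcal L\widetilde R^{n,0},\mathcal L\widetilde R^{n,1})$ is a bounded function of $\omega$ and of finitely many variables from Lemma 2.4, continuous in the latter. By (Q1), its expectation converges to that of $\Phi(\omega,\mathcal L\widetilde R^0,\mathcal L\widetilde R^1)$. Letting $\epsilon\to0$ in (2.8) proves the convergence. The last assertion follows from (2.3) and (2.8). ∎

## 3. Scaled errors of Lipschitz functionals

### 3.1. A delta method

For a Lipschitz functional $F$, put
$$\Phi_n(x)=\varepsilon_n^{-1/2}\big(F(X+\sqrt{\varepsilon_n}\,x)-F(X)\big),\qquad\Delta_nF=\varepsilon_n^{-1/2}\big(F(X^{n+1})-F(X^n)\big).$$

**Lemma 3.1.** *Assume the hypotheses of Theorem 1.1. Let $\psi_1,\psi_2,\dots$ be $\mathcal F$-measurable random paths whose closure almost surely contains $\xi^0$ and $\xi^1$. Suppose that, along an infinite set of indices $n$, each $\Phi_n(\psi_q)$ converges in probability to some $\phi_q$. Then $\psi_q\mapsto\phi_q$ extends to a Lipschitz map $\Phi$ on the closure. Along these indices, $\Delta_nF\to\Phi(\xi^1)-\Phi(\xi^0)$ stably, with convergence of the first two moments.*

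*Proof.* Almost surely, $|\phi_q-\phi_{q'}|\le\operatorname{Lip}(F)\|\psi_q-\psi_{q'}\|$. Hence $\Phi(x)=\inf_q(\phi_q+\operatorname{Lip}(F)\|x-\psi_q\|)$ is a jointly measurable Lipschitz extension to $\mathbb D$. For every $Q$,
$$|\Phi_n(\xi^{n,p})-\Phi(\xi^{n,p})|\le2\operatorname{Lip}(F)\min_{q\le Q}\|\xi^{n,p}-\psi_q\|+\max_{q\le Q}|\Phi_n(\psi_q)-\phi_q|.$$
By Proposition 2.1, the minimum converges in law to $\min_{q\le Q}\|\xi^p-\psi_q\|$, which tends to zero as $Q\to\infty$. So the left-hand side tends to zero in probability. Since $\Delta_nF=\Phi_n(\xi^{n,1})-\Phi_n(\xi^{n,0})$, Proposition 2.1 gives the stable convergence. Uniform integrability gives the moments. ∎

### 3.2. Differentiation along shifts of the noise

For the rest of this section, we work under the assumptions of Theorem 1.2. Let $\mathcal K$ be the rational span of the paths $t\mapsto(t\wedge q)\sigma e_i$ with $q\in\mathbb Q_+$. In case (b), we also include the paths $e_i\mathbf 1_{[\tau_k,\infty)}$ among the generators. Define
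$$\psi_K=\mathcal L\Big(\int a(X_-)\,dK\Big),\qquad\mathcal T=\text{closure of }\{\psi_K:K\in\mathcal K\}\text{ in }(\mathbb D,\|\cdot\|).$$
Almost surely, $\mathcal T$ is a linear subspace.

**Lemma 3.2.** *For $K\in\mathcal K$, the quotient $t^{-1}(F(X+t\psi_K)-F(X))$ converges in probability as $t\downarrow0$. Its limit $\partial_KF$ is additive in $K$.*

*Proof.* *1st step.* Let $\mathcal I$ be the solution map of (Q2), and put $X^{tK}=\mathcal I(Y+tK)$. The variation of $K$ is dominated by a multiple of time plus a Poisson process, so $K$ satisfies (2.1). By Gronwall's inequality, $\|X^{tK}-X\|_{\mathcal S}=O(t)$. Hence $R^t=\int a(X^{tK}_-)\,dK$ satisfies $\mathcal LR^t\to\psi_K$ in $\mathcal S^2$.

If $\zeta<\infty$ is possible, then $\nu$ has atoms, so $K$ is continuous and $\psi_K$ vanishes on $[\zeta,T]$ by Lemma A.2. Thus (2.5) holds, and Lemma 2.2 gives $t^{-1}(X^{tK}-X)\to\psi_K$ in $\mathcal S^2$. We may therefore replace $F(X+t\psi_K)$ by $F(X^{tK})$.

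*2nd step.* Fix finitely many continuous generators $\sigma f_1,\dots,\sigma f_J$ and an integer $k_0$, with $k_0=0$ in case (a). For $u\in\mathbb R^J$ and $y\in(\mathbb R^m)^{k_0}$, set
$$\Gamma(u,y)=F\Big(\mathcal I\Big(Y+\sigma\sum_ju_jf_j+\sum_{k\le k_0}(y_k-\Delta Y_{\tau_k})\mathbf 1_{[\tau_k,\infty)}\Big)\Big).$$
The same Gronwall estimate shows that $\Gamma$ is locally Lipschitz with values in $L^2(\Omega)$. By (Q3) and Fubini's theorem, there is a point $u^0$ such that $\Gamma$ is differentiable at $(u^0,y)$ for Lebesgue almost every $y$.

The vector $\mathbf y=(\Delta Y_{\tau_k})_{k\le k_0}$ has a density and is independent of the random field $\Gamma$. Hence the difference quotients of $\Gamma$ at $(u^0,\mathbf y)$ converge in probability, with limits that are additive in the direction. These are the quotients $t^{-1}(F(X^{tK})-F(X))$, computed with $W+\sum_ju^0_jf_j$ in place of $W$. By the Cameron–Martin theorem, this substitution changes the law of $(W,\Pi)$ to an equivalent one. So both properties hold without it. ∎

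Since $|\partial_KF|\le\operatorname{Lip}(F)\|\psi_K\|$, the map $\psi_K\mapsto\partial_KF$ almost surely extends to a linear functional $F'$ on $\mathcal T$ of norm at most $\operatorname{Lip}(F)$.

### 3.3. The error is tangential

**Lemma 3.3.** *Almost surely, $\xi^0,\xi^1\in\mathcal T$. The same holds for the image under $\mathcal L$ of each single Brownian integral and each single jump term in (2.4).*

*Proof.* *1st step.* In case (b), the vector $v=H_{\tau_k}[\eta^p_{\tau_k}]\Delta Y_{\tau_k}$ lies in the range of $a(X_{\tau_k-})$. The paths $\Psi^{\tau_k}a(X_{\tau_k-})e_i$ belong to $\mathcal T$, and hence so does $\Psi^{\tau_k}v$. The jump series converges in $\mathcal S^2$, so it remains to treat the Brownian integrals.

These are integrals $\int G\,dB$, where $B$ is a scalar Brownian motion independent of $\mathcal F$ and $G_s=\nabla V_j(X_{s-})[V_i(X_{s-})]$. Take an orthonormal basis $(g_l)$ of $L^2[0,T]$ consisting of bounded functions. The sum
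$$\sum_{l\le J}\Big(\int_0^Tg_l\,dB\Big)\int_0^\cdot G_sg_l(s)\,ds$$
is the conditional expectation of $\int G\,dB$ given $\mathcal F$ and the first $J$ coefficients. By martingale convergence in $C([0,T],\mathbb R^d)$, it tends to $\int G\,dB$ in $\mathcal S^2$. So it suffices to show that $\mathcal L(\int Gg_l\,ds)\in\mathcal T$.

*2nd step.* Let $T_0=0$, and let $T_1<T_2<\cdots$ be the times of the jumps that are large enough for $v\mapsto\nabla a(x)[v]\Delta Y$ to have norm above $\frac12$ for some $x$. On $I_k=[T_k,T_{k+1})\cap[0,T)$, the stochastic exponential $\Psi^{T_k}$ is invertible, and its inverse is a pathwise bounded semimartingale. By the product rule, $\mathcal L(\int G\,ds)=\mathcal JG$, where
$$\mathcal JG=\sum_k\Psi^{T_k}\int_0^\cdot\mathbf 1_{I_k}(s)(\Psi^{T_k}_s)^{-1}G_s\,ds .$$
For each $\omega$, the map $\mathcal J$ is continuous from $L^1[0,T]$ to $\mathbb D$.

By the definition of $\mathcal T$, it contains $\mathcal J(a(X)\sigma g)$ for all rational step functions $g$. By continuity, it contains $\mathcal JG$ for every integrable $G$ with $G_s$ in the range of $a(X_s)\sigma$ for almost every $s$. This settles (S) and (E).

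*3rd step.* Assume (H). We use the roughness of Brownian motion, in the spirit of [15]. For a smooth vector field $V$, put $S^V=(\Psi^{T_k})^{-1}V(X)$ on $I_k$. By Itô's formula, $S^V$ is an Itô semimartingale with Brownian part $\sum_j\int S^{[V_j,V]}\,dW^j$. Hence, for fixed $s$ and on $\{s\in I_k\}$,
$$u^{-1/2}\Big(S^V_{s+u}-S^V_s-\sum_jS^{[V_j,V]}_s(W^j_{s+u}-W^j_s)\Big)\to0\quad\text{in probability as }u\downarrow0 .$$
The convergence is almost sure along some sequence $u\downarrow0$. Along this sequence, $u^{-1/2}(W_{s+u}-W_s)$ visits every open set infinitely often, by Blumenthal's zero–one law. By Fubini's theorem, the following therefore holds almost surely for all iterated brackets $V$, all $j$ and almost every $s\in I_k$:
$$S^{[V_j,V]}_s\text{ is a limit point of }u^{-1/2}(S^V_{s+u}-S^V_s)\text{ as }u\downarrow0.\tag{3.1}$$

Fix such an $\omega$, and let $\ell$ be a continuous linear functional on $(\mathbb D,\|\cdot\|)$ that vanishes on $\mathcal T$. By the Riesz theorem, there is a right-continuous function $z$ of bounded variation with
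$$\ell(\mathcal JG)=\int_{I_k}z_s\cdot(\Psi_s^{T_k})^{-1}G_s\,ds$$
for $G$ supported in $I_k$. By the second step and right-continuity, $z\cdot S^{V_i}=0$ on $I_k$.

Suppose that $z\cdot S^V=0$ on $I_k$. At almost every $s$, the function $z$ is differentiable, and so
$$z_s\cdot(S^V_{s+u}-S^V_s)=-(z_{s+u}-z_s)\cdot S^V_{s+u}=O(u).$$
By (3.1) and right-continuity, $z\cdot S^{[V_j,V]}=0$ on $I_k$. By induction, $\ell(\mathcal JG)=0$ whenever $G_s\in\mathfrak g(X_s)$ for almost every $s$. The Hahn–Banach theorem gives $\mathcal JG\in\mathcal T$ for such $G$, and (H) completes the proof. ∎

## 4. Proofs of the central limit theorem and its converses

### 4.1. A variance criterion

Put $q_L(F)=\frac1L\sum_{k=1}^{L-1}\operatorname{Var}(\Delta_kF)$.

**Lemma 4.1.** *Under the assumptions of Theorem 1.1, for every Lipschitz functional $F$ and every $t\in\mathbb R$,*
$$\mathbb E\exp\big(\mathrm it\delta^{-1}(\widehat S_\delta(F)-\mathbb E\widehat S_\delta(F))\big)-\exp\big(-t^2q_{L(\delta)}(F)/2\big)\to0 .$$
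*In particular, the central limit theorem fails for $F$ if $(q_L(F))_L$ does not converge.*

*Proof.* For $k\le L$, one has $\varepsilon_{k-1}\ge T\delta^2$, and hence $n_k\ge TL$. So the rounding in $n_k$ is negligible, and $\delta^{-2}\operatorname{Var}\widehat S_\delta(F)=q_L(F)+o(1)$, which is bounded. The first level contributes $O(1/L)$ to this variance.

Every other summand is a centred copy of $\Delta_{k-1}F$, multiplied by $\sqrt{\varepsilon_{k-1}}/(\delta n_k)\le1/(L\sqrt T)$. Since $(|\Delta_kF|^2)$ is uniformly integrable, Lindeberg's condition holds. This proves the first claim. For the second, take moduli and note that $L(\delta)$ runs through all large integers. ∎

### 4.2. Proof of Theorem 1.2

By Lemmas 3.1–3.3, $\Delta_nF\to F'\xi^1-F'\xi^0=F'U$ stably, with convergence of the first two moments. Given $\mathcal F$, the process $U$ is symmetric, so $\mathbb E[F'U]=0$. Hence $q_L(F)\to\rho^2$, and Lemma 4.1 gives the central limit theorem. Moreover,
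$$\mathbb EF(X)-\mathbb EF(X^n)=\sum_{k\ge n}\sqrt{\varepsilon_k}\,\mathbb E\Delta_kF=o(\sqrt{\varepsilon_n}).$$
For $\alpha=\frac12$, one has $\varepsilon_L\le T\delta^2$, so the bias is $o(\delta)$.

Finally, given $\mathcal F$, the Brownian part of $U$ and its jump terms are independent and centred, and $\mathbb E[\eta\eta^\top]=\Upsilon^2I$. This yields the formula for $\rho^2$, with
$$\kappa_1^2=\mathbb E\Big(F'\mathcal L\sum_i\int H[e_i]\sigma\,dB^i\Big)^2,\qquad\kappa_2^2=\mathbb E\sum_{\tau_k\le T}\sum_i\big(F'\Psi^{\tau_k}H_{\tau_k}[e_i]\Delta Y_{\tau_k}\big)^2,$$
where $\kappa_2$ is needed only in case (b). ∎

### 4.3. Proof of Theorem 1.3(a)

*1st step.* Choose $y_0\ne0$ in the support of the singular part $\nu^s$. Put $r=|y_0|/4$ and $u=y_0/|y_0|^2$. Let $O'\subset O$ be the open balls about $y_0$ with radii $r/2$ and $r$. Take
$$a(x)=I+\phi(x)u^\top,\qquad\phi(x)=c\,(\arctan x_1,\dots,\arctan x_d),$$
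with $c>0$ so small that $|\phi||u|\le\frac12$. Then $a$ and $a^{-1}$ are bounded and Lipschitz, and (E) holds.

For $x\in\mathbb D$, put $J_t(x)=a(x_{t-})^{-1}\Delta x_t$, so that $J_t(X)=\Delta Y_t$. Let $m_2(x)$ be the second largest of the numbers $|J_t(x)|$, counted with multiplicity. Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. For Lipschitz $g$ with compact support in $O$, define
$$F_g(x)=\varphi(m_2(x))\sum_tg(J_t(x)).$$
This is linear in $g$. The sum has at most one nonzero term when the first factor is nonzero, so $|F_g|\le\|g\|_\infty$.

One has $|J_t(x)-J_t(x')|\le C\|x-x'\|(1+|J_t(x)|)$. Hence $\varphi\circ m_2$ and the maps $g\circ J_t$ are Lipschitz, uniformly in $t$. For $x,x'$ within a fixed small distance, at most one time $t$ contributes to $F_g(x)$ or $F_g(x')$. Since $\mathbb D$ is convex, $F_g$ is a Lipschitz functional.

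*2nd step.* Let $g\in C_c^\infty(O)$. Let $E$ be the event that, up to time $T$, one jump of $Y$ lies in $O$ and all others have size at most $2r$. On $E$, denote the time of that jump by $\tau$.

Off $E$, the functional $F_g$ vanishes near $X$. On $E$, it equals $\varphi(\sup_{t\ne\tau}|J_t|)\,g(J_\tau)$ near $X$, and only finitely many jumps matter. So $F_g$ has one-sided derivatives at $X$ in all directions. Lemma 3.1 applies with the rational combinations of the columns listed in Proposition 2.1.

By (2.4), the derivative of $J_t$ at a jump time in direction $\xi^p$ is
$$(u\cdot\Delta Y_t)\,P(X_{t-})\eta^p_t,\qquad P=a^{-1}(\nabla\phi)\,a\sigma .$$
The matrix $P$ is invertible. Consequently, $\Delta_nF_g$ converges stably, with two moments, to
$$\mathbf 1_E\Big(\varphi(m_2(X))\,(u\cdot\Delta Y_\tau)\,\nabla g(\Delta Y_\tau)\cdot P(X_{\tau-})\eta_\tau+g(\Delta Y_\tau)\,\Xi\Big).$$
Here $\Xi$ is square integrable, does not depend on $g$, and is a function of $(W,\Pi)$ and the marks at times other than $\tau$. Since $\eta_\tau$ is centred, the mixed terms drop out of the covariances. Polarisation and Mecke's formula give, for fixed $\ell\in C_c^\infty(O)$,
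$$\lim_n\operatorname{Cov}(\Delta_nF_g,\Delta_nF_\ell)=\int\nabla g\cdot\Sigma\nabla\ell\,d\mu+O(\|g\|_\infty),\tag{4.1}$$
where $\mu(dy)=(u\cdot y)^2\nu(dy)$ on $O$ and
$$\Sigma=\Upsilon^2\,\mathbb E\Big[\varphi\big(\sup_{t\le T}|\Delta Y_t|\big)^2\int_0^TPP^\top(X_t)\,dt\Big].$$
The matrix $\Sigma$ is positive definite. For $i\le d$, choose $\ell_i$ with $\Sigma\nabla\ell_i=e_i$ on $O'$.

*3rd step.* Suppose that the central limit theorem fails for no $F_g$. By Lemma 4.1, all the sequences $(q_L(F_g))_L$ converge. Fix $\vartheta\in C_c^\infty(O)$ with $\vartheta=1$ on $O'$. By polarisation, the linear functionals
$$\Lambda_L(g)=\frac1L\sum_{k<L}\operatorname{Cov}(\Delta_kF_{\vartheta g},\Delta_kF_{\ell_i})$$
converge for every Lipschitz function $g$ on $\overline O$.

Each $\Lambda_L$ is bounded in supremum norm and is therefore given by a finite signed measure. So it belongs to the Lipschitz-free space over $\overline O$, with a base point on the boundary. By (Q4), the limit $\Lambda$ belongs to this space too. Thus it is a norm limit of finitely supported measures: for every $\epsilon>0$,
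$$|\Lambda(g)|\le\epsilon\operatorname{Lip}(g)+C_\epsilon\|g\|_\infty$$
for all $g$ vanishing at the base point. With (4.1), and after enlarging $C_\epsilon$, we obtain
$$\Big|\int\partial_ig\,d\mu\Big|\le\epsilon\|\nabla g\|_\infty+C_\epsilon\|g\|_\infty,\qquad g\in C_c^\infty(O'),\ i\le d .$$

By the Hahn–Banach and Riesz theorems, there is a matrix-valued measure $\pi$ on $O'$ of total variation at most $d\epsilon$ such that $\operatorname{div}(\mu I-\pi)$ is a finite measure. By (Q5), the matrix $I-d\pi/d\mu^s$ is singular $\mu^s$-almost everywhere. Hence $|d\pi/d\mu^s|\ge1$ almost everywhere, and $\mu^s(O')\le d\epsilon$. Since $\epsilon$ is arbitrary, $\nu^s(O')=0$. This contradicts the choice of $y_0$. ∎

### 4.4. Proof of Theorem 1.3(b) and (c)

Let $g(v)=\int_0^v\mathbf 1_G(|x|)\,dx$, where $G$ is the union over odd $k$ of the intervals $(\sqrt{\varepsilon_{(k+1)!}},\sqrt{\varepsilon_{k!}}\,]$. Let $\mathcal N_1$ and $\mathcal N_0$ be the unions of the blocks $[k!+k,(k+1)!-k]\cap\mathbb N$ over odd and even $k$, respectively. The function $g$ is bounded and Lipschitz. For $c\in\{0,1\}$,
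$$\varepsilon_n^{-1/2}g(\sqrt{\varepsilon_n}\,v)\to cv\quad\text{locally uniformly, along }\mathcal N_c.\tag{4.2}$$

*(b)* Let $y_0$ be an atom of $\nu$, and let $x_0=1$. Take $a=g$ on $(-\infty,\frac14]$ and $a(x)=-x/y_0$ on $[\frac12,\infty)$, and interpolate linearly in between. By Lemma A.1, almost surely $X_s\notin N\setminus\{0\}$ for almost every $s$.

Off $N$, Lemma 2.2 uses differentiability only at scale $r_n=\sqrt{\varepsilon_n}$. At $0$, property (4.2) provides the same expansion and replaces (2.5). Hence the proof of Proposition 2.1 applies along $\mathcal N_c$, with the convention $a'(0)=c$.

With positive probability, $X$ jumps from $(\frac12,\infty)$ to $0$ by a jump $y_0$ of $Y$ at a time $\zeta<T$, and stays there. Then $U_\zeta=\sigma X_{\zeta-}\eta_\zeta/y_0$, which is nonzero with positive probability. For $c=0$, the limit $U$ is constant after $X$ hits zero. For $c=1$, it solves $dU=U_-\,dY$ after that time and is not constant on $\{U_\zeta\neq0\}$. So $(Y,U^n)$ has two different limit laws.

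*(c)* By the Frobenius theorem, there are $f\in C_c^\infty(\mathbb R^d)$ and $r>0$ such that $\nabla f\cdot V_l=0$ on $B(x_0,3r)$ for all $l$, while $\nabla f\cdot\nabla V_j[V_i]\ne0$ at $x_0$. Let $\mathcal G$ be the generator of $X$, and put
$$Q_t(x)=f(x_t)-f(x_0)-\int_0^t\mathcal Gf(x_s)\,ds .$$
With a cut-off $\varphi$ as in Section 4.3, let $\varphi_*(x)=\varphi(\sup_{s\le t_0}|x_s-x_0|)$. Choose $t_0>0$ so small that $\mathbb P(\varphi_*(X)=1)>0$. For $t\le t_0$, the functional $F=\varphi_*\cdot g(Q_t)$ is Lipschitz.

By Itô's formula, $Q_t(X)=0$ as long as $X$ stays in $B(x_0,3r)$. By (4.2) and Lemma 3.1, along $\mathcal N_c$,
$$\operatorname{Var}(\Delta_nF)\to c\,\rho_t^2,\qquad\rho_t^2=\mathbb E\big(\varphi_*(X)\,Q'_tU\big)^2,$$
where $Q_t'$ is the derivative of $Q_t$ at $X$. The continuous process $t\mapsto Q_t'U$ has quadratic variation at least $\Upsilon^2\int_0^t(\nabla f\cdot\nabla V_j[V_i])^2(X_s)\,ds>0$. So we can choose $t\le t_0$ with $\rho_t>0$.

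The $k$th block fills a proportion of $\{1,\dots,(k+1)!\}$ that tends to one. Hence $q_L(F)$ has the two limit points $0$ and $\rho_t^2$, and Lemma 4.1 applies. ∎

## Appendix

### A.1. Time spent at points of nondifferentiability

The first lemma uses the one-step Euler argument of [14, 9].

**Lemma A.1.** *For $t>0$, the law of $X_t$ restricted to $\{x:\operatorname{rank}a(x)\sigma=d\}$ is absolutely continuous.*

*Proof.* The function $\mathfrak s(x)=1\wedge\inf_{|v|=1}|\sigma^\top a(x)^\top v|$ is Lipschitz and is positive exactly on this set. For $0<\delta<t$, put $\overline X=X_{t-\delta}+a(X_{t-\delta})(Y_t-Y_{t-\delta})$, and define
$$\mu(A)=\mathbb E[\mathfrak s(X_t);X_t\in A],\qquad\mu_\delta(A)=\mathbb E[\mathfrak s(X_{t-\delta});\overline X\in A].$$
By (2.1), $\mathbb E|X_t-X_{t-\delta}|\le C\sqrt\delta$ and $\mathbb E|X_t-\overline X|\le C\delta$.

Given $\mathcal F_{t-\delta}$ and $\Pi$, the vector $\overline X$ is Gaussian with covariance at least $\delta\,\mathfrak s(X_{t-\delta})^2I$. So $\mu_\delta$ has a density whose gradient has $L^1$-norm at most $C/\sqrt\delta$. Let $p_r$ be the centred normal density with covariance $r^2I$. Comparing $\mu$ with $\mu_\delta$, we get
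$$\|(p_r-p_{r/2})*\mu\|_{L^1}\le C\big(\sqrt\delta+\delta/r+r/\sqrt\delta\big).$$
For $\delta=r^{4/3}$, this is $O(r^{1/3})$. Thus $p_{2^{-k}}*\mu$ converges in $L^1$, and $\mu$ has a density. ∎

**Lemma A.2.** *Suppose that $a\in C^1$, or that (E) or (S) holds. There is a stopping time $\zeta\in(0,T]\cup\{\infty\}$ such that, almost surely:*

- *$X_s\notin N$ for almost every $s<\zeta$;*
- *for $s\in[\zeta,T]$, one has $a(X_s)=0$ and $(\mathcal LR)_s=R_s-R_{\zeta-}$ for $R\in\mathcal S^2$.*

*One has $\zeta=\infty$ if $a\in C^1$, if (E) holds, or if $\nu$ has no atoms.*

*Proof.* The first two cases are immediate from $N=\emptyset$ and from Lemma A.1. Assume (S). Let $\zeta_0$ be the first time at which $a(X)=0$. By uniqueness, $X$ is constant from then on. Put $\zeta=\zeta_0$ if $\zeta_0\le T$ and $X_{\zeta_0}\in N$, and $\zeta=\infty$ otherwise. Lemma A.1 gives the first property.

We claim that $a(X_{\zeta_0-})\ne0$. If $z$ is a zero of $a$, then $X-z$ solves a linear equation driven by $Y$, with coefficient $a(X_-)/(X_--z)$ bounded by $\operatorname{Lip}(a)$. Between consecutive jumps with $\operatorname{Lip}(a)|\Delta Y|\ge\frac12$, it is therefore a multiple of a stochastic exponential that is positive and has positive left limits. Apply this to the endpoints of the current component of $\{a\neq0\}$. It shows that $\zeta_0$ is one of these finitely many jump times, and the claim follows.

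For each $y$, the area formula shows that the set
$$\{x:\ a(x)\ne0,\ x+a(x)y\in N,\ 1+a'(x)y\ne0\}$$
is Lebesgue null. By Lemma A.1 and the compensation formula, almost surely no jump of size $y$ starts from the corresponding set. Hence $1+a'(X_{\zeta-})\Delta Y_\zeta=0$ on $\{\zeta\le T\}$. Since $a'=0$ on $N$ by convention, the formula for $\mathcal LR$ follows. If $\nu$ has no atoms, the compensation formula shows that no jump satisfies $1+a'(X_{s-})\Delta Y_s=0$. ∎

### A.2. Quoted results

**(Q1)** [20]. If random vectors $Z_n$ converge stably to $Z$, then $\mathbb Ef(\cdot,Z_n)\to\mathbb Ef(\cdot,Z)$ for every bounded measurable $f(\omega,z)$ that is continuous in $z$.

**(Q2)** [22]. For Lipschitz $a$, there is a measurable map $\mathcal I$ between path spaces such that, for every semimartingale $Z$, the process $\mathcal I(Z)$ solves $X=x_0+\int a(X_-)\,dZ$.

**(Q3)** [4, Chapter 6]. A locally Lipschitz map from $\mathbb R^J$ into a Hilbert space is differentiable almost everywhere.

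**(Q4)** [7]. Let $K\subset\mathbb R^d$, and let $\operatorname{Lip}_0(K)$ be the space of Lipschitz functions on $K$ that vanish at a base point. The Lipschitz-free space over $K$ is the closed span of the point evaluations in $\operatorname{Lip}_0(K)^*$. Its dual is $\operatorname{Lip}_0(K)$, and it is weakly sequentially complete.

**(Q5)** [8, Corollary 1.13]. Let $\boldsymbol\mu$ be a finite $\mathbb R^{d\times d}$-valued measure on an open subset of $\mathbb R^d$ whose divergence is a finite measure. Then $d\boldsymbol\mu/d|\boldsymbol\mu|$ has rank at most $d-1$ at $|\boldsymbol\mu|^s$-almost every point.
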